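\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\R{\mathbb R}
\def\pv{\mathrm{p.v.}}
\def\Car{\operatorname{Car}}
\def\Var{\operatorname{Var}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{\bf Bilinear Hilbert Transforms and Maximal Functions\\ along Rough and Flat Convex Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the bilinear Hilbert transform and the bilinear maximal function along an odd or even convex curve $\gamma$ map $L^p(\R)\times L^q(\R)$ to $L^r(\R)$ for all $1<p,q<\infty$ with $\frac1p+\frac1q=\frac1r$, provided that $\gamma\gamma''\approx(\gamma')^2$ and $\gamma/\gamma'$ increases at least like a power near $0$. No third derivative is needed. The curve may vanish to infinite order at $0$, grow faster than any polynomial, and fail the trilinear smoothing inequality at every small scale. For the Hilbert transform neither hypothesis can be dropped; in particular, the doubling condition of the linear theory is not sufficient. For power-like curves, including the parabola, both operators fail to be of weak type when $p=1$ or $q=1$.
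\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main problem and main result}

For Schwartz functions $f$ and $g$, let
$$H_\gamma(f,g)(x):=\pv\int_{\R}f(x-t)g(x-\gamma(t))\,\frac{dt}t,\qquad
M_\gamma(f,g)(x):=\sup_{T>0}\frac1{2T}\int_{-T}^{T}|f(x-t)g(x-\gamma(t))|\,dt.$$
We always take $\frac1p+\frac1q=\frac1r$. The \emph{full range} is $1<p,q<\infty$, so that $r>\frac12$.

Li and Yu \cite{LY} obtained the full range for both operators when $\gamma\in C^3$ is odd or even and convex on $(0,\infty)$, the functions $\gamma$, $\gamma'$, $\gamma'/\gamma''$ vanish at $0$, and $(\gamma'/\gamma'')'\approx1$. These assumptions imply
\begin{equation}\label{power}
t\gamma''(t)\approx\gamma'(t)\qquad(t>0).
\end{equation}
Their curves therefore behave like powers, and they also satisfy a condition of third order. We remove both restrictions.

From now on $\gamma$ is continuous, odd or even, and $\gamma(0)=0$. On $(0,\infty)$ its derivative is positive and locally Lipschitz. Statements about $\gamma''$ hold almost everywhere. We put $L:=\gamma/\gamma'$.

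\begin{theorem}\label{thmH}
Suppose that there are positive constants $C_1,\dots,C_4$ such that
\begin{gather}
C_1\le\frac{\gamma\gamma''}{(\gamma')^2}\le C_2\quad\text{on }(0,\infty),\label{A}\\
L(s)\le C_3\Big(\frac st\Big)^{C_4}L(t)\quad\text{for }0<s<t\le1.\label{B}
\end{gather}
Then $\|H_\gamma(f,g)\|_r\le C\|f\|_p\|g\|_q$ for all $1<p,q<\infty$.
\end{theorem}

\begin{theorem}\label{thmM}
Under \eqref{A} and \eqref{B}, $\|M_\gamma(f,g)\|_r\le C\|f\|_p\|g\|_q$ for all $1<p,q<\infty$.
\end{theorem}

One would like to have these results at the endpoint. One would also like to assume only convexity and the condition
\begin{equation}\label{doubling}
\gamma'(Ct)\ge2\gamma'(t)\quad\text{for some }C\text{ and all }t>0,
\end{equation}
which suffices in the linear theory. The next two theorems rule out the first improvement and, for $H_\gamma$, the second.

\begin{theorem}\label{thmE}
Assume \eqref{power}. If $1\le p,q<\infty$ and $\min\{p,q\}=1$, then neither $H_\gamma$ nor $M_\gamma$ maps $L^p\times L^q$ to $L^{r,\infty}$.
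\end{theorem}

\begin{theorem}\label{thmC}
There are even convex curves of each of the following two kinds which satisfy \eqref{doubling}, and for which $H_\gamma$ does not map $L^p\times L^q$ to $L^{r,\infty}$ for any $1\le p,q<\infty$:
\begin{enumerate}
\item[\rm(i)] $\gamma$ is smooth on $(0,\infty)$, with $\gamma'(t)\approx t$ and $0\le\gamma''\le C$. Thus only the lower bound in \eqref{A} fails.
\item[\rm(ii)] $\gamma$ satisfies \eqref{A}. Thus only \eqref{B} fails.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorems \ref{thmH} and \ref{thmM} apply to the odd and even extensions of the following curves:
\begin{enumerate}
\item[\rm(i)] every curve satisfying \eqref{power}, since then $L(t)\approx t$; for example, $\gamma'(0)=0$ and $\gamma''$ is any measurable function with values in $[1,2]$;
\item[\rm(ii)] the infinitely flat curves $t^2e^{-1/t}$ and $t^2\exp(-e^{1/t})$;
\item[\rm(iii)] the rapidly growing curves $\cosh t-1$ and $e^{t^2}-1$.
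\end{enumerate}
We do not claim that \eqref{A} and \eqref{B} are necessary. The exponent $p=\infty$ is impossible in Theorem \ref{thmH}, as $f=\chi_{(0,\infty)}$ and $g=\chi_{(-\varepsilon,\varepsilon)}$ show when $\varepsilon\to0$. We do not treat $q=\infty$.
\end{remark}

\begin{remark}\label{nosmooth}
Under our hypotheses there need be no decay in the frequency at any single small scale. Suppose that $\gamma'<\frac12$ and $\gamma''=\gamma'(1-\gamma')/\rho$ on each small dyadic interval $[\rho,2\rho]$. This is compatible with \eqref{power}. On such an interval $e^{\gamma(t)/\rho}=a+be^{t/\rho}$. Hence, for
$$f(u)=\exp(i\xi be^{-u/\rho}),\qquad g(u)=\exp(-i\xi e^{-u/\rho}),$$
the product $f(x-t)g(x-\gamma(t))$ does not depend on $t\in[\rho,2\rho]$, however large $\xi$ is.

We use cancellation \emph{between} scales instead. A function that resonates at one scale must correlate with a wave whose logarithmic frequency drifts at a rate fixed by that scale. Waves with very different drift rates are almost superorthogonal, so only few scales can resonate at once.
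\end{remark}

\subsection{Background and motivation}

\begin{itemize}
\item[$\diamondsuit$] For $\gamma(t)=-t$, the range $r>\frac23$ is due to Lacey and Thiele \cite{LT} for $H_\gamma$, and to Lacey \cite{La} for $M_\gamma$.

\item[$\diamondsuit$] The curved problem was first solved by Li \cite{Li}, for monomials on $L^2\times L^2$. Lie \cite{Lie1,Lie2}, Guo and Xiao \cite{GX}, and Gaitan and Lie \cite{GaL} treated classes of smooth non-flat curves with $r\ge1$. Li and Xiao \cite{LX} found the sharp range of $r$ for polynomials without linear term, up to the endpoint. For recent work on moment curves, hybrid curves and variable curves, see \cite{GLZ,Lie3,GP}.

\item[$\diamondsuit$] The proofs for curves of this kind rest on a power gain in the frequency at each scale, now called a smoothing inequality; see \cite{C,CDR,CZ}. Hsu and Lin \cite{HL} proved such inequalities for a large class of $C^4$ curves and characterized the analytic curves for which the corner-type inequality fails. The arcs in Remark \ref{nosmooth} are among their exceptions. We know of no earlier bound for $H_\gamma$ under \eqref{power} alone, or along an infinitely flat curve.

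\item[$\diamondsuit$] The linear operators along flat convex curves are classical; see \cite{NVWW,CC}, where \eqref{doubling} appears.

\item[$\diamondsuit$] Endpoint counterexamples were recently found for the classical bilinear Hilbert transform \cite{AG}, the lacunary bilinear spherical maximal function \cite{LLWW}, and the purely quadratic Carleson operator \cite{FKL}. The last of these, combined with Lemma \ref{transfer} below, gives another proof of Theorem \ref{thmE} for $H_\gamma$, $p=1$ and the parabola.
\end{itemize}

Several of our tools come from elsewhere. Linearizing the curve on short intervals and studying local Fourier coefficients follows Christ \cite{C} and \cite{CDR}. Inequality \eqref{newton} is the Type IV superorthogonality principle of Gressman, Pierce, Roos and Yung \cite{GPRY}. Lemma \ref{bessel} is modelled on Chang's lemma \cite{Ch}, and Subsection \ref{global} is a form of the usual sparse domination argument. The use of rational independence in Subsection \ref{endpoint} is familiar from ergodic theory \cite{BBB}.

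\subsection{Organization and notations}

Section \ref{s2} splits $H_\gamma$ into three parts. The first two are estimated in Sections \ref{s3} and \ref{s4}. The third occupies Sections \ref{s5} and \ref{s6}. Section \ref{s7} treats $M_\gamma$, and Section \ref{s8} contains the counterexamples.

Implicit constants depend on $\gamma$ and on the exponents. We write $M$ for the uncentered Hardy--Littlewood maximal operator, and $M_pf:=M(|f|^p)^{1/p}$. The largest integer power of $2$ not exceeding $|y|$ is $[y]$. The total variation of $v$ is $\Var v$. We fix an even smooth $\phi\ge0$ of integral $1$ supported in $[-1,1]$, and let $P_y$ be convolution with $y^{-1}\phi(\cdot/y)$. The Littlewood--Paley and Fefferman--Stein inequalities and the standard bounds for maximal singular integrals are used freely.

\section{Preliminaries}\label{s2}

In Sections \ref{s2}--\ref{s7} we assume \eqref{A} and \eqref{B}.

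\subsection{The curve $\gamma$}

Let $\beta$ be the inverse of $\gamma$ on $(0,\infty)$. By \eqref{A}, $\gamma$ is convex, $\gamma'/\gamma^{C_1}$ is nondecreasing, and $\gamma'/\gamma^{C_2}$ is nonincreasing. In particular $\gamma'$ changes by a bounded factor while $\gamma$ doubles. Also
\begin{gather}
L(t)\le t,\qquad |L'|\ls1,\qquad -s\beta''(s)\approx\beta'(s),\label{basic}\\
\gamma'(t)\ls t^{C_1}\quad(t\le1),\qquad \beta'(s)\ls s^{-C_1}\quad(s\ge1).\label{slopes}
\end{gather}
Since $\beta'$ decreases,
\begin{equation}\label{push}
\frac1T\int_{-T}^T|g(x-\gamma(t))|\,dt\ls Mg(x).
\end{equation}
Fix powers of two $t_0\le1\le s_1$ with $\gamma'(t_0)\le\frac12$, $\beta'(s_1)\le\frac12$ and $t_0<t_1:=\beta(s_1)\le s_1$.

\subsection{Decomposition of $H_\gamma(f,g)$}\label{decomp}

For fixed $x$, put
\begin{align*}
f^\flat_t&:=P_{[t]}f(x-t),& f_t^\sharp&:=f(x-t)-f_t^\flat,\\
g^\flat_t&:=P_{[\gamma(t)]}g(x-\gamma(t)),& g_t^\sharp&:=g(x-\gamma(t))-g_t^\flat.
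\end{align*}
Then $|f_t^\flat|\ls Mf(x)$, $|g_t^\flat|\ls Mg(x)$, and
\begin{equation}\label{low}
f(x-t)g(x-\gamma(t))-f_t^\sharp g_t^\sharp=f(x-t)g_t^\flat+f_t^\flat g_t^\sharp=f_t^\flat g(x-\gamma(t))+f_t^\sharp g_t^\flat .
\end{equation}
By Fatou's lemma we may truncate $H_\gamma$ to $\varepsilon<|t|<T$, where $\varepsilon$ and $\gamma(T)$ are powers of two, provided that our bounds are uniform. Write
$$H_\gamma=H^1_\gamma+H^2_\gamma+H^3_\gamma.$$
Here $H^1_\gamma$ is the integral of \eqref{low} against $dt/t$. The part $H^2_\gamma$ is the integral of $f_t^\sharp g_t^\sharp\,dt/t$ over $t_0<|t|<t_1$, and $H^3_\gamma$ is its integral over the remaining $t$.

Split $H^3_\gamma$ into four pieces, according to the sign of $t$ and to whether $|t|\le t_0$ or $|t|\ge t_1$. Up to sign and reflection, each piece is a finite sum over \emph{scales} $j$ of the operators
$$E_j(F,G)(x):=\int_{2^j}^{2^{j+1}}(F-P_{2^j}F)(x-s)\,(G-P_{[\Gamma(s)]}G)(x\mp\Gamma(s))\,d\mu(s),$$
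in one of two cases.

\smallskip
{\bf Case I:} $(F,G)=(f,g)$, $\Gamma=\gamma$, $d\mu=ds/s$, and $2^j<t_0$.

{\bf Case II:} $(F,G)=(g,f)$, $\Gamma=\beta$, $d\mu=\beta'(s)\,ds/\beta(s)$, and $2^j\ge s_1$.
\smallskip

In both cases $0<\Gamma'\le\frac12$ and $\Gamma(s)\le s$. The sign in front of $\Gamma$ plays no role, and we write $x-\Gamma(s)$. The main estimate of the paper is the following.

\begin{proposition}\label{main}
For $1<p,q<\infty$ and every finitely supported sequence with $|\varepsilon_j|\le1$,
$$\Big\|\sum_j\varepsilon_jE_j(F,G)\Big\|_r\ls\|F\|_p\|G\|_q.$$
\end{proposition}

Let $W_j:=[1/\mu([2^j,2^{j+1}])]\ge1$; thus $W_j=1$ in Case I. On $[2^j,2^{j+1}]$ we have $W_j\,d\mu=m(s)\,ds$, where $m\approx2^{-j}$ and $|m'|\ls2^{-2j}$ by \eqref{basic}.

An \emph{arc} of scale $j$ is a maximal subinterval $\alpha$ of $[2^j,2^{j+1})$ on which $[\Gamma]$ has a constant value $\Gamma_\alpha$. Pick $s_\alpha\in\alpha$ and let $\lambda_\alpha:=\Gamma'(s_\alpha)$. Let $\rho_\alpha:=L(s_\alpha)$ in Case I and $\rho_\alpha:=2^j$ in Case II. Then, on $\alpha$,
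\begin{equation}\label{arcs}
\Gamma'\approx\lambda_\alpha,\qquad|\Gamma''|\approx\frac{\lambda_\alpha}{\rho_\alpha},\qquad
\Gamma_\alpha\approx W_j\lambda_\alpha\rho_\alpha,\qquad|\alpha|\ls\rho_\alpha,\qquad\sum_\alpha\rho_\alpha\ls2^j.
\end{equation}
The last bound holds because all but at most two arcs of scale $j$ have length comparable to $\rho_\alpha$.

\section{The boundedness of $H^1_\gamma(f,g)$}\label{s3}

Let $f=\sum_af_a$ be a Littlewood--Paley decomposition, with the spectrum of $f_a$ in $2^{a-1}\le|\xi|\le2^{a+1}$, and similarly $g=\sum_bg_b$. By Fatou's lemma we may assume that both sums are finite. Fix $\sigma>2$ with $\sigma'<\min\{p,q\}$ and write $u^*:=M_{\sigma'}(Mu)$. The $V^\sigma$ norm is the sum of the supremum and the $\sigma$-variation.

\begin{lemma}\label{osc}
If $k$ has $V^\sigma$ norm at most $V$ on every interval $\pm[T,2T]$, then
$$\Big|\int_{|t|>2^{-a}}k(t)f_a(x-t)\,\frac{dt}t\Big|\ls Vf_a^*(x).$$
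\end{lemma}

\begin{proof}
Let $d=2^{-a}$. Since $1-e^{-id\xi}$ does not vanish on the spectrum of $f_a$, we can write $f_a=u-u(\cdot-d)$ with $|u|\ls Mf_a$. For $T\ge d$, the function $k_T:=\chi_{[T,2T]}k/t$ satisfies $\|k_T-k_T(\cdot-d)\|_\sigma\ls d^{1/\sigma}V/T$. Moving the difference onto $k_T$ and applying H\"older's inequality bounds this part of the integral by $(d/T)^{1/\sigma}Vf_a^*(x)$. Sum over dyadic $T$, and argue likewise for $t<0$.
\end{proof}

Let $H^*$ be the maximal Hilbert transform, and set
$$\mathcal Ng(x):=Mg(x)+\sup_{T_1<T_2}\Big|\int_{T_1<|t|<T_2}g(x-\gamma(t))\frac{dt}t\Big|+\sum_\pm\big\|y\mapsto P_{[y]}g(x\pm y)\big\|_{V^\sigma(0,\infty)}.$$
This operator is bounded on $L^q$. The second term vanishes if $\gamma$ is even. If $\gamma$ is odd, it is the maximal singular integral with the odd kernel equal to $\beta'(s)/\beta(s)$ for $s>0$. By \eqref{basic} this kernel is $O(1/|s|)$, with derivative $O(1/s^2)$. The third term is at most a constant times
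$$\big\|(P_{2^k}g(x))_{k}\big\|_{V^\sigma(\mathbb Z)}+\Big(\sum_k\sup_{|y|\le2^{k+1}}\big|2^k(P_{2^k}g)'(x-y)\big|^2\Big)^{1/2}.$$
The first of these is bounded on $L^q$ for $\sigma>2$ and $1<q<\infty$, by the variational inequality in \cite{JSW}. In the second, the supremum is $\ls\sum_b2^{-|b+k|}Mg_b(x)$, so the Fefferman--Stein inequality applies.

We claim that
\begin{equation}\label{pointwise}
|H^1_\gamma(f,g_b)|\ls(Mf+H^*f)\,g_b^*,\qquad|H^1_\gamma(f_a,g)|\ls f_a^*\,\mathcal Ng.
\end{equation}

For the first bound let $T_b:=\beta(2^{-b})$. If $|t|\le T_b$, then $2^b|\gamma(t)|\le|t|/T_b$, and \eqref{low} equals
$$f(x-t)g_b(x)+O\Big(\frac{|t|}{T_b}\big(|f(x-t)|+Mf(x)\big)Mg_b(x)\Big).$$
This contributes $O((H^*f+Mf)Mg_b)$. If $|t|>T_b$, we use the last form of \eqref{low}. Here
$$|(g_b)^\flat_t|\ls(2^b|\gamma(t)|)^{-1}Mg_b(x)\le\frac{T_b}{|t|}Mg_b(x),$$
so its second term contributes $O(Mf\,Mg_b)$. In its first term substitute $s=|\gamma(t)|$ on each half-line. Then apply Lemma \ref{osc} with $k(s)=f_t^\flat L(|t|)/|t|$. While $s$ doubles, $|t|$ at most doubles, so $V\ls Mf(x)$ by \eqref{basic}.

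For the second bound, if $|t|\le2^{-a}$ then \eqref{low} equals
$$f_a(x)g(x-\gamma(t))+O\Big(2^a|t|\,Mf_a(x)\big(|g(x-\gamma(t))|+Mg(x)\big)\Big),$$
which is acceptable by \eqref{push}. If $|t|>2^{-a}$, we use the middle form of \eqref{low}. Lemma \ref{osc} with $k(t)=g^\flat_t$ handles its first term. The bound $|(f_a)_t^\flat|\ls(2^a|t|)^{-1}Mf_a(x)$ and \eqref{push} handle its second term. This proves \eqref{pointwise}.

With $f_{<b}:=\sum_{a<b}f_a$, we now write
$$H^1_\gamma(f,g)=\sum_bH^1_\gamma(f_{<b-3},g_b)+\sum_aH^1_\gamma(f_a,g_{<a-3})+\sum_{|a-b|\le3}H^1_\gamma(f_a,g_b).$$
The terms of the first two sums have spectra in the annuli $|\xi|\approx2^b$ and $|\xi|\approx2^a$. For such sums, $\|\sum u_b\|_r\ls\|(\sum|u_b|^2)^{1/2}\|_r$ for every $0<r<\infty$; see \cite{G}. By Minkowski's inequality, $(M+H^*)f_{<b}\ls M(Mf+H^*f)$ and $\mathcal Ng_{<a}\ls M\mathcal Ng$. Thus \eqref{pointwise} and the H\"older, Fefferman--Stein and Littlewood--Paley inequalities bound the first two sums. For the third, use also Cauchy--Schwarz and Cotlar's inequality for $H^*f_a$. Hence $H^1_\gamma$ is bounded in the full range.

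\section{The boundedness of $H^2_\gamma(f,g)$}\label{s4}

By \eqref{push}, $|H^2_\gamma(f,g)|\ls Mf\,Mg+B(f,g)$, where
$$B(f,g)(x):=\int_{t_0<|t|<t_1}|f(x-t)g(x-\gamma(t))|\,dt.$$
We bound $B$ as in \cite{LX,LY}. For $r\ge1$, Minkowski's and H\"older's inequalities suffice.

Let $r<1$. Since $|\gamma''|\approx1$ on the domain of integration, the part of it where $|1-\gamma'|\approx2^{-n}$ consists of $O(1)$ intervals of length $O(2^{-n})$, and it is empty unless $n\ge-C$. Let $B_n$ be the contribution of one such interval. If $|J|=2^{-n}$, the substitution $(x,t)\mapsto(x-t,x-\gamma(t))$ gives
$$\int_JB_n(f,g)^{1/2}\le\Big(|J|\int_JB_n(f,g)\Big)^{1/2}\ls\|f\|_{L^1(J')}^{1/2}\|g\|_{L^1(J'')}^{1/2},$$
where $J'$ and $J''$ are fixed translates of $CJ$. Summing over $J$ gives $\|B_n(f,g)\|_{1/2}\ls\|f\|_1\|g\|_1$. Also $\|B_n(f,g)\|_1\ls2^{-n}\|f\|_{p_1}\|g\|_{p_1'}$ for $1<p_1<\infty$. As $B_n$ is positive, H\"older's inequality interpolates between these bounds. It gives $\|B_n(f,g)\|_r\ls2^{-n(2-1/r)}\|f\|_p\|g\|_q$, and the $r$-th powers are summable.

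\section{Cancellation between the scales of $H^3_\gamma(f,g)$}\label{s5}

A dyadic interval $I$ has \emph{scale} $j$ if $|I|=2^{j+2}$. We write $\la F\ra_{p}:=(|3I|^{-1}\int_{3I}|F|^p)^{1/p}$ when $I$ is understood. Put $\tilde F:=F-P_{2^j}F$, $G_\alpha:=G-P_{\Gamma_\alpha}G$, and
$$\Lambda_I(F,G,h):=\frac{W_j}{|I|}\int_IE_j(F,G)h=\frac1{|I|}\sum_\alpha\int_I\int_\alpha\tilde F(x-s)G_\alpha(x-\Gamma(s))h(x)m(s)\,ds\,dx.$$
Let $\kappa>0$ be small. We split $\Lambda_I=\Lambda_I^{\rm lo}+\Lambda_I^{\rm hi}$ by writing $G_\alpha$ as the sum of
$$G_\alpha^{\rm lo}:=P_{\kappa\Gamma_\alpha}G-P_{\Gamma_\alpha}G,\qquad G_\alpha^{\rm hi}:=G-P_{\kappa\Gamma_\alpha}G.$$
All three forms depend only on the restrictions of $F,G,h$ to $3I$. We have $|G^{\rm lo}_\alpha|+|G^{\rm hi}_\alpha|\ls MG$, and the map $(x,s)\mapsto(x-s,x-\Gamma(s))$ is injective with Jacobian at least $\frac12$. So for each of the forms and every $\tau_0>1$, uniformly in $\kappa$,
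\begin{equation}\label{single}
|\Lambda_I|\ls\la F\ra_1\la G\ra_{\tau_0}\la h\ra_\infty,\qquad|\Lambda_I|\ls\la F\ra_1\la G\ra_\infty\la h\ra_1.
\end{equation}

Fix a \emph{type}, lo or hi, and one of the three \emph{slots}, numbered in the order $F,G,h$. Put real functions, called the \emph{inputs}, in the other two slots. The \emph{dual function} $v_I$ is defined by requiring that $\int Zv_I$ be $|I|$ times the value of the form with $Z$ in the chosen slot. It is real and supported in $3I$. It is bounded by a constant times the product of the sup norms of the inputs.

\begin{definition}
A set of scales is \emph{separated for slot $1$} if the following two conditions hold.
\begin{enumerate}
\item[\rm(i)] For each of its scales $j$ and each arc $\alpha$ of scale $j$, $W_j\le\kappa^{-1/2}$ and $\lambda_\alpha\le\kappa$.
\item[\rm(ii)] For any two of its scales $j<j'$, with arcs $\alpha$ and $\alpha'$, $2^j\le\kappa^32^{j'}$ and $\rho_\alpha\le\kappa^3\rho_{\alpha'}$.
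\end{enumerate}
It is \emph{separated for slots $2$ and $3$} if, in addition, $\Gamma_\alpha\le\kappa^3\Gamma_{\alpha'}$ in (ii).
\end{definition}

\begin{proposition}\label{cancel}
Fix $n\ge2$, a type and a slot. Let $\mathcal I_1,\dots,\mathcal I_n$ be finite families of dyadic intervals whose scales lie in a set separated for this slot. Suppose that, for each $l$, the intervals $3I$ with $I\in\mathcal I_l$ are disjoint and lie in a fixed interval $3I_0$. Suppose also that each $3I$ with $I\in\mathcal I_{l+1}$ lies strictly inside some $3I'$ with $I'\in\mathcal I_l$. Let $v_l:=\sum_{I\in\mathcal I_l}v_I$, where the inputs of $v_I$ are bounded by $1$ and may depend on $I$. Then, for some $c_n>0$,
$$\Big|\int v_1\cdots v_n\Big|\ls_n\kappa^{c_n}|I_0|.$$
\end{proposition}

\subsection{Proof of Proposition \ref{cancel}: the low-frequency part}

Write $v_I=\sum_\alpha v_\alpha$, and let the inputs vanish outside $3I$. We have $G_\alpha^{\rm lo}=\Psi_\alpha*G$ with $\Psi_\alpha$ even. Convolution with $\Psi_\alpha$ takes a function bounded by $1$ to a function bounded by $2$, with derivative $O(1/(\kappa\Gamma_\alpha))$ and with a primitive that is $O(\Gamma_\alpha)$. By \eqref{arcs} and separation, $\Gamma_\alpha\ls\kappa^{1/2}\rho_\alpha$. Put
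$$k(u,x):=\chi_I(x)\,(m\chi_\alpha)(x-u)\,G_\alpha^{\rm lo}(x-\Gamma(x-u)).$$

In slots $2$ and $3$, partition $3I$ into equal intervals $S$ of length comparable to $\kappa^{-1/2}\max_\alpha\Gamma_\alpha$. We claim that
\begin{equation}\label{mart}
\sum_S\Big|\int_Sv_\alpha\Big|\ls\kappa^{1/2}\rho_\alpha,\qquad\Var v_\alpha\ls\frac{\rho_\alpha}{\kappa\Gamma_\alpha}.
\end{equation}
In slot $2$ this follows because $v_\alpha=\Psi_\alpha*V_\alpha$ with $|V_\alpha|\ls\rho_\alpha/|I|$. In slot $3$, $v_\alpha=\int\tilde F(u)k(u,\cdot)\,du$, where $u$ ranges over a set of measure $O(|I|)$. The function $k(u,\cdot)$ has variation $O(\rho_\alpha/(\kappa\Gamma_\alpha|I|))$, and its support meets $O(1+\rho_\alpha/|S|)$ of the intervals $S$. Its integral over any interval is $O(\Gamma_\alpha/|I|)$. Indeed, we can integrate by parts, since $m/(1-\Gamma')$ has size and variation $O(1/|I|)$ on $\alpha$. This gives \eqref{mart}.

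In slot $1$, $v_\alpha=V_\alpha-P_{2^j}V_\alpha$ with $V_\alpha(u)=\int h(x)k(u,x)\,dx$. So $\int v_\alpha=0$. Also $\Var v_\alpha\ls1/\kappa$, because $k(\cdot,x)$ has variation $O(1/(\kappa|I|))$. Next, $\|v_\alpha\|_1\ls\rho_\alpha|I|^{-1/2}\|G_\alpha^{\rm lo}\|_2$. The $\Gamma_\alpha$ are distinct powers of two, so Plancherel's theorem gives $\sum_\alpha\|G^{\rm lo}_\alpha\|_2^2\ls|I|\log\frac1\kappa$. By Cauchy--Schwarz, the arcs with $\rho_\alpha<\kappa|I|$ contribute $O(\kappa^{1/3}|I|)$ to $v_I$ in $L^1$, and we discard them. At most $O(1/\kappa)$ arcs remain, so now $\Var v_I\ls\kappa^{-2}$. In this slot we use the trivial partition $S=3I$.

In every slot we have $\sum_S|\int_Sv_I|\ls\kappa^{1/2}|I|$. By separation, $|S|\Var v_{I'}\ls\kappa|I'|$ whenever $I'$ has larger scale than $I$. Let $S$ run over the partitions of all $3I$ with $I\in\mathcal I_n$. Then
$$\Big|\int v_1\cdots v_n\Big|\ls\sum_S\Big|\int_Sv_n\Big|+\sum_{l<n}\sum_S|S|\operatorname*{osc}_Sv_l\ls\kappa^{1/2}|I_0|.$$
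Together with the discarded arcs, this proves the proposition for the type lo.

\subsection{An inverse theorem for the high-frequency part}

Let $\eta:=\kappa^{1/12}$.

\begin{definition}
Let $U$ be an open interval with $|U|\ls\rho$. A \emph{$\rho$-atom} with \emph{cell} $U$ is a finite sum $\sum_Jc_Je^{i\zeta_Jx}\chi_J(x)$ over disjoint intervals $J\subset U$, with $|c_J|\le1$ and $|\zeta_J||J|\gs1/\eta$. We require that, for some continuous $\Omega:U\to\R\setminus\{0\}$,
$$\Big|\log\frac{\Omega(x)}{\Omega(x')}\Big|\approx\frac{|x-x'|}\rho\quad(x,x'\in U),\qquad\zeta_J=\Omega(x)(1+O(\eta))\quad(x\in J).$$
\end{definition}

\begin{lemma}\label{inverse}
Let the scale of $I$ belong to a separated set, and let $v_I$ be of type hi, in any slot, with inputs bounded by $1$. Suppose that $|Z|\le1$ and $|\int Zv_I|\ge\delta|I|$, where $\kappa^{1/300}\le\delta\le1$. Then there are an arc $\alpha$ and a sum $A$ of $O(|I|/\rho_\alpha)$ many $\rho_\alpha$-atoms, with disjoint cells in $3I$, such that $|\int ZA|\gs\delta^{31}|I|$.
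\end{lemma}

\begin{proof}
Let $F,G,h$ be the three functions, one of which is $Z$. We may assume that they vanish outside $3I$. Some arc $\alpha$ contributes $\gs\delta\rho_\alpha/|I|$ to $\Lambda^{\rm hi}_I$. Rescale so that $\rho_\alpha=1$, and write $\lambda=\lambda_\alpha$, $\Gamma=\Gamma(s_\alpha)+\lambda Q$ and $w=|I|m$. On $\alpha$,
$$|Q|\ls1,\qquad Q'\approx|Q''|\approx1,\qquad|w|+|w'|\ls1.$$
Translate $G$ to remove the constant $\Gamma(s_\alpha)$, and put
$$\mathcal T(F,G,h):=\int h(x)\int_\alpha F(x-s)G(x-\lambda Q(s))w(s)\,ds\,dx.$$
Cut $I$ into equal intervals $X$ of length comparable to $1$. For $\gs\delta|I|$ of them, $|\mathcal T(\tilde F,G^{\rm hi}_\alpha,h\chi_X)|\gs\delta$. For each such $X$ we find an atom $A_X$ with $|\int ZA_X|\gs\delta^{30}$, whose cell lies in $3I$ and in a fixed translate of $CX$. Keeping a fixed proportion of the $X$ makes the cells disjoint, and adjusting the phases of the $A_X$ then proves the lemma.

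\smallskip
{\bf Step 1: A single frequency band.}
We first record a non-stationary estimate. Let $u_1,u_2$ be bounded by $1$, with spectra in $R\le|\xi|\le4R$ and $|\xi|\le cR/\lambda$ respectively, where $c$ is small. Then
\begin{equation}\label{nonstat}
\Big|\int_\alpha u_1(x-s)u_2(x-\lambda Q(s))w(s)\,ds\Big|\ls\frac1R.
\end{equation}
Indeed, let $N$ be the supremum of the left side over all such $u_1,u_2$, all $x$, and all $w$ with $|w|+|w'|\le1$. Integrate $u_1$ and differentiate the other factors. Bernstein's inequality and the Lipschitz bound for $Q'$ give $N\le C/R+CcN$, whence \eqref{nonstat}. The same proof applies if the spectra lie in $|\xi|\le cR$ and $R/\lambda\le|\xi|\le4R/\lambda$.

Let $G_n$ be the Littlewood--Paley piece of $G^{\rm hi}_\alpha$ at frequency $2^n/\lambda$. Since $\kappa\Gamma_\alpha\ls\kappa^{1/2}\lambda$, the part of $G^{\rm hi}_\alpha$ with $2^n<\kappa^{-1/4}$ is $O(\kappa^{1/4})$ uniformly. For the other $n$, \eqref{nonstat} lets us replace $\tilde F$ by a smooth projection $F_n$ to frequencies $|\xi|\approx2^n$, with error $O(2^{-n})$. As $\lambda$ is small, we may then replace $h\chi_X$ by a smooth projection $h_n$ to $|\xi|\approx2^n/\lambda$. The $L^1$ norm of $h_n$ outside $3X$ is $O(2^{-n})$. Hence
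$$\sum_{2^n\ge\kappa^{-1/4}}|\mathcal T_n|\gs\delta,\qquad\mathcal T_n:=\mathcal T(F_n,G_n,h_n\chi_{3X}).$$
By Cauchy--Schwarz, $|\mathcal T_n|$ is at most a constant times the product of the $L^2$ norms of $F_n,G_n,h_n$ on fixed intervals of bounded length. Each of these three sequences of norms is $O(1)$ in $\ell^2$, because $F,G,h$ are bounded. Thus $\sum|\mathcal T_n|^{2/3}\ls1$, and $|\mathcal T_n|\gs\delta^3$ for some $n$. Fix this $n$, and put $R:=2^n$ and $\ell:=R^{-2/3}$. Note that $R\ell^2=1/(R\ell)\le\eta$, which is much smaller than $\delta^9$.

\smallskip
{\bf Step 2: Local Fourier coefficients.}
Write $\mathcal T_n$ as an integral in $x$ and $u=x-s$, and let $y:=x-\lambda Q(x-u)$. Replace $(u,x)$ by $(u+\ell a,x+\lambda\ell b)$ and average over $a,b\in[-1,1]$. The weight, including the cutoffs, changes by $O(\ell)$ in $L^1$. Except for pairs $(u,x)$ in a set of measure $O(\ell)$, the point $y$ becomes
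$$y+\lambda\ell(\omega_1a+\omega_2b)+O(\lambda\ell^2),\qquad\omega_1:=Q'(x-u),\quad\omega_2:=1-\lambda\omega_1.$$
Dropping the last term changes $G_n$ by $O(R\ell^2)$. So there is a set $\mathcal E$ of pairs $(u,x)$, with $x\in3X$, $x-u\in\alpha$ and $|\mathcal E|\gs\delta^3$, on which
$$\Big|\int_{-1}^1\int_{-1}^1F_n(u+\ell a)\,G_n(y+\lambda\ell(\omega_1a+\omega_2b))\,h_n(x+\lambda\ell b)\,da\,db\Big|\gs\delta^3.$$
The double integral equals $\frac1{2\pi}\int\mathcal F_u(-\omega_1\theta)\,\mathcal G_y(\theta)\,\mathcal H_x(-\omega_2\theta)\,d\theta$, where
\begin{gather*}
\mathcal F_u(\theta):=\int_{-1}^1F_n(u+\ell a)e^{-i\theta a}\,da,\qquad
\mathcal G_y(\theta):=\int_{-C}^CG_n(y+\lambda\ell a)e^{-i\theta a}\,da,\\
\mathcal H_x(\theta):=\int_{-1}^1h_n(x+\lambda\ell a)e^{-i\theta a}\,da.
\end{gather*}
These three functions are $O(1)$ in both $L^2$ and $L^\infty$, so the $\frac23$ power of the product has integral $O(1)$. Hence there is a measurable $\theta=\theta(u,x)$ on $\mathcal E$ with
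\begin{equation}\label{large}
|\mathcal F_u(-\omega_1\theta)|,\quad|\mathcal G_y(\theta)|,\quad|\mathcal H_x(-\omega_2\theta)|\ \gs\ \delta^9.
\end{equation}

The function $F_n$ is obtained from $F$ by a multiplier $\psi$ that is a smooth bump adapted to $|\xi|\approx R$. Moving the convolution onto the exponential shows that $\mathcal F_u(\theta)$ equals $\psi(\theta/\ell)$ times the same coefficient of $F$, up to $O(1/(R\ell))$. The same holds for the other two functions. Consequently $|\theta(u,x)|\approx R\ell$, and \eqref{large} remains true with $F,G,h\chi_X$ in place of $F_n,G_n,h_n$.

\smallskip
{\bf Step 3: The drift of the frequency.}
For slots $2$ and $3$, fix $u$ whose section of $\mathcal E$ has measure $\gs\delta^3$. Both $\mathcal F_u$ and its derivative are $O(1)$ in $L^2$. So the set where $|\mathcal F_u|\gs\delta^9$ meets $O(\delta^{-18})$ of the intervals between consecutive integers. Hence, for some $\theta_0$, we have $\omega_1\theta=\theta_0+O(1)$ for all $x$ in a set of measure $\gs\delta^{21}$. For these $x$, the frequencies of $G$ near $y$ and of $h\chi_X$ near $x$ given by \eqref{large} are
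$$\pm\frac{\theta_0}{\lambda\ell\,Q'(x-u)}\,(1+O(\eta)).$$
Moreover $x\mapsto y$ is bi-Lipschitz and $y=x+O(\lambda)$.

For slot $1$, fix $x$ instead and use $\mathcal H_x$. For all $u$ in a set of measure $\gs\delta^{21}$, the frequency of $F$ near $u$ is then $-\theta_0Q'(x-u)\ell^{-1}(1+O(\eta))$.

Extend $\log Q'$ to a bi-Lipschitz function on $\R$. In each slot we have obtained a function $\Omega$ as in the definition of an atom. We also have equal windows $J$, centered at the points of a set of measure $\gs\delta^{21}$, with frequencies satisfying $|\zeta_J||J|\approx R\ell\ge1/\eta$. Select disjoint windows of total length $\gs\delta^{21}$. Discard the at most two that cross an endpoint of $3I$, or of $X$ in slot $3$; their length $O(\ell)$ is much smaller than $\delta^{30}$. With suitable unimodular $c_J$, \eqref{large} gives $|\int ZA_X|\gs\delta^{30}$.
\end{proof}

\subsection{Proof of Proposition \ref{cancel}: the high-frequency part}

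Let $|\int v_1\cdots v_n|=\delta|I_0|$. We may assume that $\delta$ exceeds a sufficiently small power of $\kappa$. With $Z=v_2\cdots v_n$, the intervals $I\in\mathcal I_1$ for which $|\int Zv_I|\gs\delta|I|$ have total length $\gs\delta|I_0|$. By Lemma \ref{inverse}, we can replace $v_1$ by a sum of atoms $A_1$, at the cost of replacing $\delta$ by $c\delta^{32}$. Repeating this for $v_2,\dots,v_n$ gives $|\int A_1\cdots A_n|\gs\delta^{32^n}|I_0|$. It remains to prove that
\begin{equation}\label{atoms}
\Big|\int A_1\cdots A_n\Big|\ls\nu|I_0|,\qquad\nu:=\eta^{1/(n+2)}.
\end{equation}

The common support of the $A_l$ is a union of intervals $S$, each an intersection of $n$ windows. On $S$ the frequencies $\zeta_1,\dots,\zeta_n$ are constant. Put $\zeta^*:=\max_l|\zeta_l|$, and call $S$ \emph{good} if $|\sum_l\zeta_l|>\nu^{n+1}\zeta^*$.

Let $S$ be good, and let $J$ be a window with the same left endpoint among the $n$ that define it. Then
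$$\Big|\int_SA_1\cdots A_n\Big|\le\frac{2}{\nu^{n+1}\zeta^*}\ls\frac{\eta|J|}{\nu^{n+1}}=\nu|J|.$$
Each window is used at most once, so the good intervals contribute $O(\nu|I_0|)$.

At a point of an interval that is not good, let $l$ be the largest index with $|\zeta_l|\ge\nu^l\zeta^*$. The later frequencies are smaller than $\nu|\zeta_l|$, and so
\begin{equation}\label{bad}
|\zeta_1+\dots+\zeta_l|\ls\nu|\zeta_l|,\qquad\zeta^*\le\nu^{-n}|\zeta_l|.
\end{equation}
Fix $l$. By separation of the $\rho_\alpha$, the cells of $A_l$ that contain an endpoint of a cell of some earlier $A_{l'}$ have total length $O(\kappa^3|I_0|)$. Let $U$ be any other cell of $A_l$, with parameters $\rho$ and $\Omega$. On the common support within $U$, each earlier frequency $\zeta_{l'}$ is a constant times $1+O(\eta)$, again by separation. Since $\eta\nu^{-n}\le\nu$, \eqref{bad} implies that
$$|\Omega(x)-c_U|\ls\nu|\Omega(x)|$$
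for a constant $c_U$. This confines $x$ to a set of measure $O(\nu\rho)$. Summing over the cells and over $l$ proves \eqref{atoms}, and with it Proposition \ref{cancel}. \qed

\section{The boundedness of $H^3_\gamma(f,g)$}\label{s6}

We may take all functions real. For a family $\mathcal I$ of dyadic intervals, let
$$\Car(\mathcal I):=\sup_{I_0\ \mathrm{dyadic}}\frac1{|I_0|}\sum_{I\in\mathcal I,\ I\subset I_0}|I|.$$
This quantity is subadditive, and in estimating it we may assume that $\mathcal I$ is finite. Fix an integer $k\ge1$, and let $\tau:=2k/(2k-1)$.

\subsection{A Bessel-type inequality}

\begin{lemma}\label{bessel}
There is $c=c(k)>0$ such that the following holds for small $\kappa$. Fix a type and a slot, and let the scales of $\mathcal I$ lie in a set separated for this slot. For $I\in\mathcal I$, let $v_I$ be a dual function whose inputs are bounded by $\kappa^{-c}$. Let $Z$ be a single function and $a,b\in[\kappa^c,\kappa^{-c}]$. If
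$$\la Z\ra_\tau\le1,\qquad\la v_I\ra_{2k}\le a,\qquad\Big|\int Zv_I\Big|\ge b|I|\qquad\text{for all }I\in\mathcal I,$$
then $\Car(\mathcal I)\ls(a/b)^2$.
\end{lemma}

\begin{proof}
We may assume that $b\le3a$, since otherwise $\mathcal I$ is empty, and that $\int Zv_I>0$. The triples of dyadic intervals split into three families, in each of which any two intervals are nested or disjoint \cite{LN}. We may assume that all the $3I$ lie in one of them.

Fix $I_0\in\mathcal I$ and let $\mathcal I_1:=\{I_0\}$. Let $\mathcal I_{l+1}$ consist of those $I\in\mathcal I$ for which $3I$ is maximal among the triples lying strictly inside some $3I'$ with $I'\in\mathcal I_l$. Put $v_l:=\sum_{I\in\mathcal I_l}v_I$, so that $\|v_l\|_{2k}\ls a|I_0|^{1/2k}$.

For real numbers $y_1,\dots,y_N$,
\begin{equation}\label{newton}
\Big(\sum_ly_l\Big)^{2k}\le2\,(2k)!\sum_{l_1<\dots<l_{2k}}y_{l_1}\cdots y_{l_{2k}}+C_k\Big(\sum_ly_l^2\Big)^k.
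\end{equation}
Indeed, Newton's identities express $(\sum y_l)^{2k}-(2k)!\sum y_{l_1}\cdots y_{l_{2k}}$ through products of power sums in which $\sum y_l$ occurs at most $2k-2$ times. Since $|\sum y_l^i|\le(\sum y_l^2)^{i/2}$ for $i\ge2$, Young's inequality gives \eqref{newton}.

Apply this with $y_l=v_l(x)$ and $N\le\kappa^{-5c}$, and integrate. By Proposition \ref{cancel}, the first term on the right contributes $O(N^{2k}\kappa^{-4kc}\kappa^{c_{2k}}|I_0|)$. This is $O(a^{2k}|I_0|)$ if $c$ is small. Hence $\|\sum_{l\le N}v_l\|_{2k}\ls aN^{1/2}|I_0|^{1/2k}$, and
$$bN\sum_{I\in\mathcal I_N}|I|\le\int Z\sum_{l\le N}v_l\ls aN^{1/2}|I_0|.$$
For a suitable $N\approx(a/b)^2$, the total length of $\mathcal I_N$ is therefore at most $|I_0|/2$. Iterating, the intervals $I\in\mathcal I$ with $3I\subset3I_0$ have total length at most $2N|I_0|$. For an arbitrary dyadic interval, sum this bound over the maximal triples of the members of $\mathcal I$ that it contains.
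\end{proof}

\subsection{A local estimate}

\begin{proposition}\label{local}
Let $p_0,q_0,s_0\in(1,\infty]$ and $\frac1{q_0}+\frac1{s_0}<1$. Let $\mathcal G$ be a family of dyadic intervals with finitely many scales, such that $\la F\ra_{p_0},\la G\ra_{q_0},\la h\ra_{s_0}\le1$ for each $I\in\mathcal G$. Then, with $j$ the scale of $I$,
$$\sum_{I\in\mathcal G}\Big|\int_IE_j(F,G)h\Big|\ls\Big|\bigcup_{I\in\mathcal G}I\Big|.$$
\end{proposition}

\begin{proof}
{\bf Step 1: Reduction to one bounded function.}
We may assume that $q_0,s_0<\infty$. Choose $k$ so large that $\tau\le p_0$ and $\tau(\frac1{q_0}+\frac1{s_0})<1$. It suffices to treat the exponents $(\tau,\tau,\infty)$ and $(\tau,\infty,\tau)$. Indeed, write $G=\sum_{i\ge0}G^i$, where $G^0$ is the part of $G$ with $|G|\le1$ and $G^i$ is the part with $2^{i-1}<|G|\le2^i$. Write $h=\sum_{l\ge0}h^l$ in the same way. Then $\la G^i\ra_\tau\ls2^{i-iq_0/\tau}$ and $\la h^l\ra_\tau\ls2^{l-ls_0/\tau}$. The better of the two special cases gives the constant $2^{i+l-\max\{iq_0,ls_0\}/\tau}$ for the pair $(G^i,h^l)$, and this is summable.

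We treat $(\tau,\tau,\infty)$. For the other triple, exchange slots $2$ and $3$ and use the second bound in \eqref{single}.

\smallskip
{\bf Step 2: Level sets.}
Let $\mathcal G_\epsilon:=\{I\in\mathcal G:|\Lambda_I(F,G,h)|\ge\epsilon W_j\}$. By \eqref{single}, $\Lambda_I=O(1)$ on $\mathcal G$. Summing over dyadic $\epsilon$, it is enough to prove that
\begin{equation}\label{packing}
\Car(\mathcal G_\epsilon)\ls\epsilon^{-1+\vartheta'}
\end{equation}
for some $\vartheta'>0$ and all small $\epsilon$.

Let $\kappa:=\epsilon^{N_0}$, where $N_0$ will be large in terms of $k$. On $\mathcal G_\epsilon$ we have $W_j\ls1/\epsilon$, so $W_j$ takes $O(\log\frac1\epsilon)$ values. Fix one value $W$ and put $\delta:=\epsilon W$. By \eqref{slopes}, only $O(\log\frac1\epsilon)$ scales have an arc with $\lambda_\alpha>\kappa$. Each of them contributes at most $1$ to $\Car$, and we discard them. The remaining scales with $W_j=W$ can be split in two ways:
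\begin{itemize}
\item into $O(\log\frac1\epsilon)$ sets separated for slot $1$;
\item into $O(W\log\frac1\epsilon)$ sets separated for all slots.
\end{itemize}
In Case I this follows from \eqref{B} and the monotonicity of $\gamma(t)/t$. In Case II, $\rho_\alpha=2^j$, and $\Gamma$ increases by a factor at least $1+c/W$ across each of these scales.

Use \eqref{single} with $1<\tau_0<\tau$. It shows that setting $F$ and $G$ equal to $0$ where they exceed $\epsilon^{-C}$ in absolute value changes $\Lambda_I$ by at most $\epsilon/2$, for some $C=C(k)$. After doing so, each $I\in\mathcal G_\epsilon$ has $|\Lambda_I^{\rm lo}|\ge\delta/4$ or $|\Lambda_I^{\rm hi}|\ge\delta/4$. Fix the type and write $\Lambda^\star_I$ for the corresponding form. Let $\mathcal I$ consist of the intervals with $|\Lambda^\star_I|\ge\delta/4$ whose scales lie in one of the above sets. We shall prove that, for some $\vartheta=\vartheta(k)>0$,
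\begin{equation}\label{two}
\Car(\mathcal I)\ls\delta^{-2}\ \text{ for the first splitting},\qquad\Car(\mathcal I)\ls\delta^{-1+\vartheta}\ \text{ for the second}.
\end{equation}
If $\delta\ge\epsilon^{1/4}$, the first bound is $O(\epsilon^{-1/2})$. Otherwise we use the second, and $W\delta^{-1+\vartheta}=\epsilon^{-1}\delta^\vartheta\le\epsilon^{-1+\vartheta/4}$. The logarithmic factors are harmless, so \eqref{two} implies \eqref{packing}.

\smallskip
{\bf Step 3: Using the three slots in turn.}
All inputs below are bounded by $\epsilon^{-N_1}$, and all thresholds lie in $[\epsilon^{N_1},\epsilon^{-N_1}]$, where $N_1$ depends only on $k$. So Lemma \ref{bessel} applies throughout once $N_0$ is large.

Let $v_I$ be the dual function in slot $1$ with inputs $G,h$. By \eqref{single} and duality, $\la v_I\ra_{2k}\ls1$. Lemma \ref{bessel} with $Z=F$ gives the first bound in \eqref{two}.

For the second bound, let $b:=\delta^\vartheta$ and $a:=(\delta b)^{1/2}$. By Lemma \ref{bessel}, the intervals with $\la v_I\ra_{2k}\le a$ have $\Car\ls(a/\delta)^2=\delta^{-1+\vartheta}$. For each of the others, put $F_I:=(v_I/\la v_I\ra_{2k})^{2k-1}$. Then
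$$\la F_I\ra_\tau=1,\qquad|\Lambda_I^\star(F_I,G,h)|\ge a.$$

Next let $v'_I$ be the dual function in slot $2$ with inputs $F_I,h$. By Lemma \ref{bessel} with $Z=G$, the intervals with $\la v'_I\ra_{2k}\le b$ have $\Car\ls(b/a)^2=\delta^{-1+\vartheta}$. For each of the others, put $G_I:=(v'_I/\la v'_I\ra_{2k})^{2k-1}$. Then
$$\la G_I\ra_\tau=1,\qquad|\Lambda_I^\star(F_I,G_I,h)|\ge b.$$

Finally, by \eqref{single}, we may truncate $F_I$ and $G_I$ at height $Cb^{-C}$ and keep the lower bound $b/2$. The dual function in slot $3$ with these truncated inputs is $O(b^{-2C})$. Lemma \ref{bessel} with $Z=h$ shows that the remaining intervals have $\Car\ls b^{-C'}$, where $C'$ depends only on $k$. Taking $\vartheta:=1/(C'+1)$ proves \eqref{two}.
\end{proof}

\subsection{Proof of Proposition \ref{main} and Theorem \ref{thmH}}\label{global}

Let $T:=\sum_j\varepsilon_jE_j(F,G)$, so that $|\int Th|\le\sum_I|\int_IE_j(F,G)h|$. Choose $1<p_0<p$ and $1<q_0<q$, and put $\Phi:=M_{p_0}F\,M_{q_0}G$. Then $\|\Phi\|_r\ls\|F\|_p\|G\|_q$. We may assume that neither $F$ nor $G$ is zero.

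Suppose that $r\le1$, and take $h:=\Phi^{r-1}\operatorname{sgn}T$. Group the intervals according to $\la F\ra_{p_0}\approx2^a$ and $\la G\ra_{q_0}\approx2^b$, where $a,b\in\mathbb Z$. For $I$ in such a group, $|h|\ls2^{(a+b)(r-1)}$ on $3I$. Proposition \ref{local} with $s_0=\infty$ gives
$$\int|T|\Phi^{r-1}\ls\sum_{a,b}2^{(a+b)r}\big|\{M_{p_0}F\gs2^a,\ M_{q_0}G\gs2^b\}\big|\ls\int\Phi^r.$$
By H\"older's inequality, $\int|T|^r\le(\int|T|\Phi^{r-1})^r(\int\Phi^r)^{1-r}\ls\int\Phi^r$.

Suppose that $r>1$. Since $\frac1q+\frac1{r'}=1-\frac1p<1$, we can choose $q_0<q$ and $s_0<r'$ with $\frac1{q_0}+\frac1{s_0}<1$. Group the intervals also by the size of $\la h\ra_{s_0}$. The same summation gives
$$\Big|\int Th\Big|\ls\int\Phi\,M_{s_0}h\ls\|\Phi\|_r\|h\|_{r'}.$$
This proves Proposition \ref{main}. Together with Sections \ref{s3} and \ref{s4}, it proves Theorem \ref{thmH}. \qed

\section{The boundedness of $M_\gamma(f,g)$}\label{s7}

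Let $f,g\ge0$. We consider $t>0$; the other half-line is handled in the same way. Each $E_j$ comes from an interval of values of $t$ whose endpoints have ratio at most $2$. In each of the two cases, group together those intervals whose left endpoints lie in the same $[2^i,2^{i+1})$. Let $E_{\mathcal B}$ be the sum of the $E_j$ in a group $\mathcal B$.

Each group lies in some interval $[T,4T]$. Each interval $[T,2T]$ is covered by $[t_0,t_1]$ and $O(1)$ groups. By \eqref{push}, the integral of \eqref{low} against $dt/t$ over a group is $O(Mf\,Mg)$. Since $f(x-t)g(x-\gamma(t))\ge0$, it follows that
$$\sup_{T>0}\frac1T\int_0^Tf(x-t)g(x-\gamma(t))\,dt\ls Mf\,Mg+B(f,g)+\Big(\sum_{\mathcal B}|E_{\mathcal B}|^2\Big)^{1/2}.$$
The operator $B$ was bounded in Section \ref{s4}. For the last term, apply Proposition \ref{main} with random signs that are constant on each group, and use Khintchine's inequality. This proves Theorem \ref{thmM}. \qed

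\section{Counterexamples}\label{s8}

The norms of $H_\gamma$ and $M_\gamma$ do not change when $\gamma$ is replaced by $\gamma(\rho\,\cdot)/\rho$.

\subsection{Proof of Theorem \ref{thmE}}\label{endpoint}

Let $p=1$. By \eqref{power} and the Arzel\`a--Ascoli theorem, there are $\rho_n\to0$ and $\lambda_n\to0$ such that $\gamma(\rho_nt)/\rho_n=\lambda_nQ_n(t)$ and $Q_n\to Q$ locally uniformly, with $Q$ strictly increasing on $(0,\infty)$.

Let $N=2^{K+3}$. By Fubini's theorem we can choose $u_i\in(i,i+1)$, $1\le i\le2N$, so that the numbers $Q(|x-u_i|)$ are rationally independent for almost every $x$. Take $f=\sum_i\delta_{u_i}$. By Fatou's lemma, a weak-type bound would extend to this $f$, with $\|f\|_1=2N$, for smooth compactly supported $g$.

By Kronecker's theorem, for almost every $x$ we can choose $\omega\ne0$ so that the phases $\omega Q(|x-u_i|)$ are arbitrarily close to any prescribed values modulo $2\pi$. The same $\omega$ works near $x$. For each of the two prescriptions below we thus obtain finitely many disjoint closed intervals in $[N,2N]$, avoiding the $u_i$ and of total length at least $N/2$, each with its own $\omega_l$. Let $E$ be their union. Let $0\le\psi_l\le1$ be smooth cutoffs with disjoint supports in $[0,3N]$, equal to $1$ near these intervals. Put
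$$g(y):=\sum_l\psi_l(y)\,\Theta(\omega_ly/\lambda_n),$$
where $\Theta$ is smooth and $2\pi$-periodic and $n$ is large.

For $H_\gamma$ take $\Theta(z)=e^{iz}$. On $E$ the transform along the rescaled curve has modulus
$$\Big|\sum_i\frac{e^{-i\omega_lQ_n(x-u_i)}}{x-u_i}\Big|.$$
Prescribe the phases so that every term is nearly positive. The sum is then $\gs\log N$, and a weak-type bound would give $N^{1/r}\log N\ls N^{1+1/q}=N^{1/r}$. This fails for large $N$.

For $M_\gamma$ let $0\le\Theta\le1$ be equal to $1$ within $10/K$ of $2\pi\mathbb Z$, and supported within $20/K$ of it. Prescribe $\omega Q(x-u_i)$ to be within $1/K$ of $2\pi k/K$ whenever $2^{k-1}<x-u_i<2^k$ and $3\le k\le K+2$. For each $x\in E$, one of these $k$ has $\omega_lx/\lambda_n-2\pi k/K$ within $\pi/K$ of $2\pi\mathbb Z$. The average over $|t|<2^k$ is then $\gs1$. Since $\|g\|_q^q\ls N/K$ for large $n$, a weak-type bound would give $1\ls K^{-1/q}$. This fails for large $K$.

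For $q=1$ we exchange the roles of $f$ and $g$. Take $\rho_n\to\infty$ with $\beta(\rho_ns)/\rho_n=\lambda_nQ_n(s)$, $\lambda_n\to0$ and $Q_n\to Q$. Let $g=\sum_i\delta_{u_i}$, and let $f$ be the oscillating function. With $s=|x-u_i|$, the terms of the Hilbert transform are now
$$\pm\frac{Q_n'(s)}{Q_n(s)}f(x\mp\lambda_nQ_n(s)),\qquad\frac{Q'_n(s)}{Q_n(s)}\approx\frac1s.$$
If $\gamma$ is odd, each $u_i$ gives one term, and we align them as before. If $\gamma$ is even, each $u_i<x$ gives both terms and the other $u_i$ give none; we then prescribe $\sin(\omega Q(s))$ close to $1$. In the average over $|t|<\lambda_nQ_n(2^k)$, each $u_i$ with $2^{k-1}<x-u_i<2^k$ has weight $\gs2^{-k}$. Both contradictions follow as above. \qed

\subsection{Proof of Theorem \ref{thmC}}

We reduce matters to a maximal operator of Stein--Wainger type \cite{SW},
$$\mathcal C_Qf(x):=\sup_{\omega\in\R}\Big|\pv\int f(x-t)e^{-i\omega Q(t)}\,\frac{dt}t\Big|,\qquad f\in C_c^\infty(\R).$$

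\begin{lemma}\label{transfer}
Let $\gamma$ be even and convex. Suppose that $Q_n(t):=\gamma(\rho_nt)/(\rho_n\lambda_n)\to Q(t)$ locally uniformly, where $\lambda_n\to0$. If $H_\gamma$ maps $L^p\times L^q$ to $L^{r,\infty}$, then $\mathcal C_Q$ is of weak type $(p,p)$.
\end{lemma}

\begin{proof}
Let $E$ be a finite union of disjoint closed intervals, on each of which the integral with a single frequency $\omega_l$ exceeds $A$ in modulus. By continuity, such sets approximate $\{\mathcal C_Qf>A\}$ in measure from inside. Take $g_n(y)=\sum_l\psi_l(y)e^{i\omega_ly/\lambda_n}$, with cutoffs as above and $\|g_n\|_q^q\le2|E|$. The convex functions $Q_n$ are locally uniformly Lipschitz. Hence, on $E$, the modulus of $H_{\lambda_nQ_n}(f,g_n)$ converges to that of the integral with frequency $\omega_l$. Therefore $A|E|^{1/r}\ls\|f\|_p|E|^{1/q}$, that is, $A|E|^{1/p}\ls\|f\|_p$.
\end{proof}

Fix $\psi\in C_c^\infty(\R)$ with $0\le\psi\le1$ and $\psi=1$ on $[-4,4]$. We use the following standard fact. Let $\Theta'$ be locally Lipschitz, with $\Theta(0)=0<\Theta'(0)$, and let $u\in C_c^\infty(\R)$. Then
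\begin{equation}\label{RL}
\pv\int u(t)e^{i\xi\Theta(t)}\frac{dt}t=i\pi u(0)+\int_{\{\Theta'=0\}}u(t)e^{i\xi\Theta(t)}\frac{dt}t+o(1)\qquad(\xi\to+\infty).
\end{equation}
It follows from the substitution $t\mapsto\Theta(t)$ and the Riemann--Lebesgue lemma.

\smallskip
{\bf Proof of (i).}
Let $\theta$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[1.1,\infty)$, with $\theta'>0$ in between. For $e\in[1,\frac32]^{\mathbb Z}$ put $z_j:=2^je_j$. Let $Q_e$ be even, with $Q_e(0)=0$ and
$$Q_e'(t):=\sum_j2^{j-1}\theta(t/z_j)\qquad(t>0).$$
Then $Q_e'\approx t$ and $0\le Q_e''\ls1$. On $D_j:=[1.1z_j,z_{j+1}]$ we have $Q_e(t)=2^jt-c_j$, where $c_j=c\sum_{i\le j}2^{i-1}z_i$ and $c>0$ depends only on $\theta$. Also $\int_{D_j}dt/t\approx1$.

Let $\gamma:=Q_e$, where $(e_j)_{j<0}$ contains every finite string of rationals from $[1,\frac32]$. Then every $Q_{e'}$ is a limit as in Lemma \ref{transfer}, with $\rho_n=\lambda_n$ suitable powers of two. Take $Q=Q_{e'}$ with rationally independent $c_j$; almost every $e'$ has this property.

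Let $f(u):=\psi(u)\sum_{a=1}^Ne^{-i\xi2^au}$ and $\omega:=\xi2^b$, where $b\in\{N,2N,\dots,8^NN\}$. For $x\in[0,1]$, \eqref{RL} shows that the integral in $\mathcal C_Qf(x)$ equals
$$\sum_{a=1}^Ne^{-i\xi2^ax}\,e^{i\xi2^bc_{a-b}}\int_{D_{a-b}}\frac{dt}t+i\pi f(x)+o(1).$$
The indices $a-b$ are all distinct. So, by Kronecker's theorem, there are arbitrarily large $\xi$ with the following property: as $b$ varies, the vector $(e^{i\xi2^bc_{a-b}})_{a\le N}$ comes within $\frac1{100}$, in every coordinate, of each of the $8^N$ vectors of eighth roots of unity. For each $x$, some $b$ then nearly aligns all the terms. Hence $\mathcal C_Qf\ge cN-\pi|f|-o(1)$ on $[0,1]$. But $f$ is a lacunary sum, so $\|f\|_p\ls N^{1/2}$ for all $p<\infty$. Thus $\mathcal C_Q$ is not of weak type $(p,p)$.

\smallskip
{\bf Proof of (ii).}
Let $\rho_n$, $n\ge3$, decrease to $0$ rapidly. Let $L$ be continuous, equal to $t/2$ on $[1,\infty)$ and on each $[\rho_n/n,2\rho_n]$, equal to $\rho_n$ on each $[2\rho_n,n\rho_n]$, and linear on the remaining intervals. We can arrange that $0\le L'\le\frac23$. Let $\gamma$ be even, with $\gamma(t):=\exp\int_1^tds/L(s)$ for $t>0$. Then $\gamma\gamma''/(\gamma')^2=1-L'\in[\frac13,1]$. So \eqref{A} holds, and $t\gamma''\ge\gamma'/3$ gives \eqref{doubling}.

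The functions $\gamma(\rho_nt)/\gamma(2\rho_n)$ converge to the even function $Q$ given by $t^2/4$ on $[0,2]$ and by $e^{t-2}$ on $[2,\infty)$. Also $\lambda_n:=\gamma(2\rho_n)/\rho_n\to0$. Take $f(u):=\psi(u/N)\exp(i\xi e^{-u})$ and, at the point $x$, $\omega:=\xi e^{2-x}$. Then
$$f(x-t)e^{-i\omega Q(t)}=\psi\Big(\frac{x-t}N\Big)\exp\big(i\xi e^{-x}(e^t-e^2Q(t))\big).$$
The phase vanishes for $t\ge2$ and has finitely many critical points in $t<2$. By \eqref{RL}, $\mathcal C_Qf\ge\log(N/2)-4$ on at least half of $[0,N]$ once $\xi$ is large. Since $\|f\|_p\ls N^{1/p}$, the operator $\mathcal C_Q$ is not of weak type $(p,p)$. Lemma \ref{transfer} completes the proof of both parts. \qed

\end{document}
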